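\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\hT}{\widehat T}
\newcommand{\dd}{\,dV_g}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}

\title{\bfseries The degree of the singular Paneitz equation:\\[0.4em]
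\large contracting flows and a Lefschetz count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Ahmedou, Wu and Zhang for the
Leray--Schauder degree of the Paneitz equation with conical orders between
minus one and zero. Near the space of weighted barycenters we compose the
fixed-point map with a contraction of measures that lowers the free energy.
The new map has total index one. Its fixed points are the solutions and a
set whose index is the Euler characteristic of the barycenter space. The
proof takes place at the given mass and uses no bubble profile, no
deformation lemma and no description of the sublevels of the energy. The
compactness of the solutions is proved along the way.
\end{abstract}

{\setcounter{tocdepth}{1}\tableofcontents}

\section{The equation and its degree}

The degree of the prescribed $Q$-curvature equation with conical points
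can change only when the mass crosses a discrete set of values. For
negative conical orders, Ahmedou--Wu--Zhang \cite{AWZ} computed it by
locating the solutions that blow up at each of these values and adding
their indices. We reach their formula without moving the mass. We alter the
fixed-point map near the concentrated measures, so that it acquires extra
fixed points of known index, and then apply the Lefschetz theorem.

Consider a smooth closed connected four-manifold $(M,g)$ with volume $V$
and distance $d$, whose Paneitz operator satisfies $\ker P_g=\R$. The data
are a smooth function $h>0$, a set $\Sigma=\{q_1,\ldots,q_N\}$ of $N\ge0$
marks, and orders $\gamma_j\in(-1,0)$. Let $G^0(a,\cdot)$ and $f$ be the
functions of mean zero with
\[
 P_gG^0(a,\cdot)=16\pi^2(\delta_a-V^{-1}),\qquad
 P_gf=2V^{-1}\int_MQ_g\dd-2Q_g ,
\]
and put $K=h\exp\bigl(4f-2\sum_j\gamma_jG^0(\cdot,q_j)\bigr)$. For
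$\kappa=8\pi^2\rho>0$ the equation is
\begin{equation}\label{eq:main}
 P_gu=2\kappa(\mu_u-V^{-1}dV_g),\qquad
 \mu_u=\frac{Ke^{4u}\,dV_g}{Z(u)},\qquad Z(u)=\int_MKe^{4u}\dd ,
\end{equation}
posed in $\cH=\{u\in H^2(M):\int_Mu\dd=0\}$. Applying $P_g^{-1}$ turns it
into
\[
 u=T^0(u),\qquad T^0(u)=\rho\int_MG^0(\cdot,y)\,d\mu_u(y).
\]

Define the weight $\omega(q_j)=1+\gamma_j$ at a mark and $\omega(x)=1$
elsewhere. For a finite set $S$ put $\omega(S)=\sum_{z\in S}\omega(z)$.
These sums form the set
\[
 \cW=\Bigl\{p+\sum_{j\in I}(1+\gamma_j):
 p\in\mathbb N_0,\ I\subset\{1,\ldots,N\}\Bigr\}.
\]

\begin{theorem}[Degree formula {\cite[Theorem~1.1]{AWZ}}]\label{thm:main}
Let $\rho>0$ and $\rho\notin\cW$. The solutions of \eqref{eq:main} form a
compact subset of $\cH$. The Leray--Schauder degree $d_{\rm fp}(\kappa)$ of
$I-T^0$ on a ball containing them is
\begin{equation}\label{eq:series}
 d_{\rm fp}(\kappa)=\sum_{w\in\cW,\ w<\rho}b_w,\qquad
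 \sum_{w\in\cW}b_wx^w=(1-x)^{\chi(M)-N}\prod_{j=1}^N(1-x^{1+\gamma_j}).
\end{equation}
In particular \eqref{eq:main} is solvable whenever this number is not zero.
\end{theorem}

Call a nonempty finite set $S$ \emph{admissible} if $\omega(S)<\rho$. The
probability measures with admissible support are the \emph{weighted
barycenters}, and we write $\cB$ for the space they form. The sum in
\eqref{eq:series} equals $1-\chi(\cB)$ by Lemma~\ref{lem:bary}, so the
assertion to prove is
\begin{equation}\label{eq:goal}
 d_{\rm fp}(\kappa)+\chi(\cB)=1 .
\end{equation}

\smallskip
\noindent\textit{One virial with two uses.}
Suppose that a probability measure has mass $m$ near a point $z$, and
contract it toward $z$ at unit rate. Its free energy, which is entropy
minus logarithmic interaction, changes at a rate close to
$4m(\omega(z)-\rho m)$. At a solution the rate is zero. This fixes the
mass of every limiting atom and gives compactness. Now take a measure close
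to a barycenter with support $S$ and masses $m_z$, and contract toward each
$z\in S$ at rate $1/\omega(z)$. By Cauchy--Schwarz the total rate is about
\[
 4-4\rho\sum_{z\in S}\frac{m_z^2}{\omega(z)}\le4-\frac{4\rho}{\omega(S)}<0 .
\]
Proposition~\ref{prop:contract} joins these contractions into a single
family over $\cB$.

\smallskip
\noindent\textit{The count.}
In Section~\ref{sec:count} we switch the contraction on as $\mu_u$
approaches $\cB$. Since it lowers the free energy, this creates no fixed
point. Once it is strong, a neighborhood of $\cB$ is sent well inside
itself, and there we may replace the map by one that factors through $\cB$.
That neighborhood has index $\chi(\cB)$. The total index is one because
$\cH$ is contractible, and \eqref{eq:goal} follows.

The results quoted without proof are elliptic regularity, the exponential
integrability of $H^2$ functions, basic facts on semialgebraic sets, and
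the standard properties of the Leray--Schauder index, including the
Lefschetz theorem for compact maps. The argument does not recover the mass
defect or the side of concentration, which \cite{AWZ} also determines.

\smallskip
\noindent\textit{Earlier work.}
On surfaces, Chen--Lin \cite{CL03,CL15} obtained the corresponding formulas
from the jumps at the critical masses. Malchiodi \cite{Mal} explained the
regular formula by the Euler characteristic of low sublevels, using the
deformation lemma of Lucia \cite{Lucia}. Carlotto--Malchiodi \cite{CM}
introduced the weighted barycenters. Kallel \cite{Kallel} computed their
Euler characteristic and matched it with the Chen--Lin series.

The closest earlier proof of an identity like \eqref{eq:goal} is that of
Ahmedou--Tang--Wang \cite{ATW} for the singular Dirichlet $N$-mean field
equation. They first express the degree through a low sublevel, by descent
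fields common to nearby masses and a Galerkin comparison. They then find
the homotopy type of that sublevel by annular averaging, dilation, and an
extension over one simplex at a time. Ahmedou--Hu--Wang--Zhang \cite{AHWZ}
add entropy duality to treat positive orders. For the Paneitz functional at
a critical mass, the low sublevels are determined in \cite{AWZMorse}. Our
proof needs neither the comparison with a sublevel nor its homotopy type.
It shares with \cite{ATW} the idea of lowering the energy by dilation, but
we move measures instead of functions, and then the errors are bounded
without any preparation of the profile.

Several other ingredients are borrowed, and we prove them again in the form
needed. The virial functional and the embedding of $\cB$ by moments are
taken from \cite[Lemma~10.1 and Section~14.2]{AWZ}. The symmetrization
behind the virial, and the duality between energy and free energy, are
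classical \cite{CLMP,Suzuki}. Lemma~\ref{lem:atoms} is the estimate of
Brezis--Merle \cite{BM}. Proposition~\ref{prop:compact} also follows from
the quantization theorem of \cite{AWZ21}. Lemma~\ref{lem:coercive} is a
version of the improved inequalities of \cite{ChenLi,CM}. The computation
of the total index follows a standard pattern of asymptotic fixed point
theory \cite{Nussbaum}. To our knowledge the new steps are
Proposition~\ref{prop:contract} and the modified map of
Section~\ref{sec:count}.

\section{Green kernels and small atoms}\label{sec:green}

From now on $\rho\notin\cW$ is fixed. Let $\cP$ be the compact space of
probability measures on $M$. We metrize its weak topology by
\[
 \dist(\nu,\nu')=\sup\Bigl\{\int\psi\,d(\nu-\nu'):
 \psi\text{ is $1$-Lipschitz}\Bigr\}.
\]
Balls for this distance are convex.

Let $G^1$ be the Green function of $\Delta_g^2$, normalized like $G^0$. For
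$0\le\theta\le1$ put $G^\theta=(1-\theta)G^0+\theta G^1$ and
$G^\theta\nu=\int G^\theta(\cdot,y)\,d\nu(y)$. These kernels are symmetric
and smooth off the diagonal. Uniformly in $\theta$,
\begin{equation}\label{eq:green}
 G^\theta=-2\log d+H^\theta,\qquad
 |H^\theta|\le C\ \text{ on }M\times M,\qquad
 |\nabla H^\theta|\le C\ \text{ near the diagonal}.
\end{equation}
To see this, use normal coordinates $x$ at a point $a$. Both $P_g$ and
$\Delta_g^2$ differ from the flat bi-Laplacian by terms
$O(|x|^2)\partial^4+O(|x|)\partial^3+O(1)\partial^2+O(1)\partial$. Either
operator therefore sends $-2\log|x|$, cut off at a fixed radius, to
$16\pi^2\delta_a+O(|x|^{-2})$. The error is bounded in $L^{3/2}$. So the
Green function minus the cut-off logarithm is bounded in
$W^{4,3/2}\subset C^1$, uniformly in $a$. Symmetry gives the bound on the
derivative in $a$.

It follows that $K$ is smooth and positive off $\Sigma$, and that for every
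$z\in M$
\begin{equation}\label{eq:weight}
 \log K-4(\omega(z)-1)\log d(z,\cdot)\quad\text{is Lipschitz near }z .
\end{equation}
Thus $\inf K>0$ and $K\in L^{s_1}$ for some $s_1>1$. Fix $s\in(1,s_1)$ and
let $\cD$ be the set of $\nu\in\cP$ with density in $L^s$. The operator
$G^\theta$ is bounded from $L^s$ to $W^{4,s}$, hence compact from $L^s$ to
$\cH$ and to $C(M)$.

By the Adams--Fontana inequality \cite{Fontana}, $u\mapsto e^{4u}$ is
continuous and bounded on bounded sets as a map from $\cH$ to $L^q$, for
every finite $q$. Jensen's inequality gives $Z\ge V\inf K$ on $\cH$. Hence
$u\mapsto\mu_u\in L^s$ is continuous and bounded on bounded sets, and
\[
 T^\theta(u)=\rho\,G^\theta\mu_u
\]
is a homotopy of completely continuous maps of $\cH$.

\begin{lemma}[Small atoms]\label{lem:atoms}
There is $\eta_0\in(0,\frac12]$ with the following property. Let
$\nu_n\in\cD$ converge to $\nu$ in $\cP$, and put
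$u_n=\rho\,G^{\theta_n}\nu_n$ with $\theta_n\in[0,1]$. Let $S$ be a finite
set, possibly empty, such that $\nu(\{x\})\le\eta_0$ for all $x\notin S$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The functions $Ke^{4u_n}$ are bounded in $L^s$ on each compact subset
of $M\setminus S$.
\item If $2\rho\,\nu(\{z\})\ge\omega(z)$ for some $z\in S$, then every weak
limit of $\mu_{u_n}$ is carried by $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $q$ by $1/q=1/s-1/s_1$ and take $\eta_0\le\frac12$ with
$16\rho q\eta_0<4$. A point outside $S$ is the center of a ball $B$ of
diameter less than one with $\nu_n(B)\le2\eta_0$ for large $n$. For $x$ in
the concentric ball of half the radius, \eqref{eq:green} gives
\[
 4qu_n(x)\le C+8\rho q\int_B\log\frac1{d(x,y)}\,d\nu_n(y).
\]
If $\nu_n(B)=0$ this bounds $u_n$ from above there. Otherwise Jensen's
inequality gives
\[
 e^{4qu_n(x)}\le\frac C{\nu_n(B)}\int_Bd(x,y)^{-16\rho q\eta_0}\,d\nu_n(y).
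\]
Integration in $x$ bounds $e^{4u_n}$ in $L^q$ on the smaller ball, and
H\"older's inequality proves (i).

The function $y\mapsto\log(\operatorname{diam}M/d(x,y))$ is nonnegative and
lower semicontinuous. Under the hypothesis of (ii) this yields
$\liminf e^{4u_n(x)}\ge c\,d(x,z)^{-4\omega(z)}$ for $x\ne z$. By
\eqref{eq:weight} the product of the right side with $K$ is comparable to
$d(x,z)^{-4}$ near $z$. Fatou's lemma gives $Z(u_n)\to\infty$, and (ii)
follows from (i).
\end{proof}

\section{The virial and compactness}\label{sec:virial}

For a smooth vector field $X$ that vanishes on $\Sigma$, and for
$\nu\in\cD$, set
\begin{gather*}
 a_X=\operatorname{div}X+X\log K,\qquad
 \Gamma_X(x,y)=(X_x+X_y)G^\theta(x,y),\\
 \cV_X(\nu)=\int a_X\,d\nu+2\rho\iint\Gamma_X\,d\nu\,d\nu .
\end{gather*}
The parameter $\theta$ is suppressed, and all estimates are uniform in it.
For nearby points $x\ne y$, the first variation formula says that
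$(X_x+X_y)\log d(x,y)$ is the average of
$\langle\nabla_{\dot c}X,\dot c\rangle$ along the unit-speed minimizing
geodesic $c$ between them. With \eqref{eq:green} and \eqref{eq:weight} this
gives
\begin{equation}\label{eq:bounded}
 |a_X|+|\Gamma_X|\le C\|X\|_{C^1}.
\end{equation}
Fix a smooth $\xi:[0,\infty)\to[0,1]$ equal to one on $[0,1]$ and to zero
on $[2,\infty)$. The local dilation at $z$ is
\[
 Y_{z,r}=\xi\bigl(d(z,\cdot)/r\bigr)\,\nabla\tfrac12d(z,\cdot)^2 .
\]
For $r$ below a threshold depending on $z$, it is smooth and vanishes on
$\Sigma$. It satisfies $|Y_{z,r}|\le2r$, and
$\nabla Y_{z,r}=\mathrm{Id}+O(r^2)$ on $B_r(z)$. Its $C^1$ norm is bounded
independently of $z$ and $r$.

\begin{lemma}[Virial]\label{lem:virial}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $u=T^\theta(u)$, then $\cV_X(\mu_u)=0$.
\item There is a constant $C_0$, and for each $z\in M$ a constant $C_z$,
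such that for all $r$ below a threshold depending on $z$ and all
$\nu\in\cD$,
\begin{equation}\label{eq:dilation}
 \bigl|\cV_{Y_{z,r}}(\nu)-4m(\omega(z)-\rho m)\bigr|
 \le C_z\sqrt r+C_0\,\nu\bigl(B_{\sqrt r}(z)\setminus B_r(z)\bigr),
 \qquad m=\nu(B_r(z)).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the function $u$ is bounded, and it is smooth off $\Sigma$ by
elliptic regularity. The function $x\mapsto\int d(x,y)^{-1}d\mu_u(y)$ lies
in $L^4$ by Young's inequality, since $s>1$. Also $|X|K\in L^{4/3}$ by
\eqref{eq:weight}. Hence $X_xG^\theta(x,y)$ is integrable for
$\mu_u\otimes\mu_u$, and symmetry gives
\[
 4\int Xu\,d\mu_u=4\rho\iint X_xG^\theta\,d\mu_u\,d\mu_u
 =2\rho\iint\Gamma_X\,d\mu_u\,d\mu_u .
\]
Thus $Z(u)\cV_X(\mu_u)$ is the integral of $\operatorname{div}(Ke^{4u}X)$.
This integral vanishes, because the flux through $\partial B_r(q_j)$ is
$O(r^{4\omega(q_j)})$.

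For (ii) write $Y=Y_{z,r}$. On $B_r(z)$ we have $a_Y=4\omega(z)+O_z(r)$ by
\eqref{eq:weight}. On $B_r(z)\times B_r(z)$ we have $\Gamma_Y=-2+O(r)$ by
first variation. These sets give the main term. Points of the annulus in
\eqref{eq:dilation}, and pairs with a point in it, are controlled by
\eqref{eq:bounded}. If one point is in $B_r(z)$ and the other is outside
$B_{\sqrt r}(z)$, then $|\Gamma_Y|\le Cr/\sqrt r$. On the remaining points
and pairs the integrands are zero.
\end{proof}

\begin{proposition}[Compactness]\label{prop:compact}
The fixed points of the maps $T^\theta$, $0\le\theta\le1$, form a compact
subset of $\cH$.
\end{proposition}

\begin{proof}
Let $u_n=T^{\theta_n}(u_n)$, and pass to a subsequence with
$\mu_{u_n}\to\nu$ in $\cP$. Fix $z\in M$. By Lemma~\ref{lem:virial},
estimate \eqref{eq:dilation} holds for $\mu_{u_n}$ with the virial equal to
zero. Let $n\to\infty$ for radii at which both spheres are $\nu$-null, and
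then let $r\to0$. We find that $\nu(\{z\})$ is either $0$ or
$\omega(z)/\rho$. In particular the set $S$ of atoms of $\nu$ is finite.

If $S\ne\varnothing$, Lemma~\ref{lem:atoms}(ii) gives $\nu(S)=1$. Then
$\rho=\omega(S)\in\cW$, which is excluded. So $S=\varnothing$, and
$\mu_{u_n}$ is bounded in $L^s$ by Lemma~\ref{lem:atoms}(i). A subsequence
of $(\theta_n,u_n)$ then converges, and its limit satisfies
$u=T^\theta(u)$.
\end{proof}

By homotopy invariance, $d_{\rm fp}(\kappa)$ is also the degree of $I-T^1$.
This disposes of the negative eigenvalues of $P_g$. In the rest of the
paper $G=G^1$ and $T=T^1$, the weight $K$ is unchanged, and a
\emph{solution} is a fixed point of $T$.

\section{Weighted barycenters and their Euler characteristic}\label{sec:bary}

Admissible sets have at most $k$ points for some $k$. Their weights take
finitely many values, so they are bounded by some $\rho_-\in(0,\rho)$. Since
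$\gamma_j<0$, the function $\omega$ is lower semicontinuous. Hence a
Hausdorff limit of admissible sets is admissible, and $\cB$ is compact.
Moving each point of $M$ to a nearest point of an admissible set $S$ shows
that
\begin{equation}\label{eq:nearest}
 \dist(\nu,\cB)\le\int d(x,S)\,d\nu(x),\qquad\nu\in\cP .
\end{equation}
If $\cB$ is empty, we put $\dist(\nu,\cB)=+\infty$ and $\chi(\cB)=0$.

We use the following facts \cite[Chapters~4 and~8]{vdD}. A compact
semialgebraic set is homeomorphic to a finite polyhedron, and is therefore
a neighborhood retract of the ambient space. Semialgebraic sets have an
additive Euler characteristic $\chi_c$, which equals $\chi$ on compact sets
and $(-1)^n$ on an open $n$-simplex. If all fibers of a semialgebraic map
$E\to E'$ have characteristic $e$, then $\chi_c(E)=e\chi_c(E')$.

\begin{lemma}[The barycenter space]\label{lem:bary}
The space $\cB$ is homeomorphic to a finite polyhedron, and there is a
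retraction $\pi$ onto $\cB$ from a neighborhood of $\cB$ in $\cP$.
Moreover
\[
 1-\chi(\cB)=\sum_{w\in\cW,\ w<\rho}b_w .
\]
\end{lemma}

\begin{proof}
Use a triangulation to regard $M$ as a finite polyhedron in a Euclidean
space. Let $\mathbf m(\nu)$ list the integrals against $\nu$ of the
monomials of degree less than $2k$. The difference of two barycenters is
supported on at most $2k$ points, and polynomials of that degree take
arbitrary values on such a set. So $\mathbf m$ embeds $\cB$.

Divide $\cB$ into strata according to the number $p$ of unmarked support
points and the set $I$ of indices of the marked ones. The pairs that occur
are those with $(p,I)\ne(0,\varnothing)$ and
$p+\sum_{j\in I}(1+\gamma_j)<\rho$. Let $\Conf_p$ be the set of $p$-tuples
of distinct points of $M\setminus\Sigma$. Under $\mathbf m$, a stratum is
the image of the product of $\Conf_p$ and an open $(p+|I|-1)$-simplex by a
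polynomial map whose fibers have $p!$ points. Thus $\mathbf m(\cB)$ is
compact and semialgebraic. If $\pi_0$ retracts a neighborhood onto it, we
take $\pi=\mathbf m^{-1}\circ\pi_0\circ\mathbf m$.

Forgetting the points one at a time gives
$\chi_c(\Conf_p)=\prod_{l=0}^{p-1}(\chi(M)-N-l)$. The stratum therefore has
characteristic $(-1)^{p+|I|-1}\binom{\chi(M)-N}p$. Summing, and letting the
pair $(0,\varnothing)$ supply the term $1$, we obtain
\[
 1-\chi(\cB)=\sum_{p+\sum_{j\in I}(1+\gamma_j)<\rho}
 (-1)^{p+|I|}\binom{\chi(M)-N}p .
\]
These are the terms of exponent less than $\rho$ in the expansion of the
product in \eqref{eq:series}.
\end{proof}

\section{The free energy and coercivity}\label{sec:energy}

Give $\cH$ the norm $\|u\|^2=(16\pi^2)^{-1}\int_M|\Delta_gu|^2\dd$. For
$\nu\in\cD$ and $u\in\cH$ we then have $\langle G\nu,u\rangle=\int u\,d\nu$
and $\|G\nu\|^2=\iint G\,d\nu\,d\nu$. Put
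\[
 \Ent(\nu)=\int\log\frac{d\nu}{K\,dV_g}\,d\nu,\qquad
 \Ent(\nu\mid\mu_u)=\int\log\frac{d\nu}{d\mu_u}\,d\nu\ \ge0 .
\]
For $\lambda>0$ the energy and the free energy are
\[
 J_\lambda(u)=\frac2\lambda\|u\|^2-\log Z(u),\qquad
 F_\lambda(\nu)=\Ent(\nu)-2\lambda\iint G\,d\nu\,d\nu .
\]
Since $\Ent(\nu\mid\mu_u)=\Ent(\nu)-4\int u\,d\nu+\log Z(u)$, expanding the
square gives
\begin{equation}\label{eq:duality}
 J_\lambda(u)+\Ent(\nu\mid\mu_u)
 =F_\lambda(\nu)+\frac2\lambda\|u-\lambda G\nu\|^2 .
\end{equation}
Write $J=J_\rho$ and $F=F_\rho$. The choices $u=\rho G\nu$ and $\nu=\mu_u$
give, respectively,
\begin{equation}\label{eq:descent}
 J(\rho G\nu)\le F(\nu),\qquad F(\mu_u)=J(u)-\frac2\rho\|u-T(u)\|^2 .
\end{equation}

Let $\phi_t$ be the flow of a smooth field $X$ vanishing on $\Sigma$, and
let $\nu_t=(\phi_t)_\#\nu$ be the image of $\nu\in\cD$. Changing variables,
\[
 F(\nu_t)=\Ent(\nu)
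 -\int\log\frac{(K\circ\phi_t)\operatorname{Jac}\phi_t}K\,d\nu
 -2\rho\iint G(\phi_tx,\phi_ty)\,d\nu(x)\,d\nu(y).
\]
The time derivatives of the two integrands are $a_X(\phi_tx)$ and
$\Gamma_X(\phi_tx,\phi_ty)$, which are bounded. Hence
\begin{equation}\label{eq:transport}
 F(\nu_t)=F(\nu)-\int_0^t\cV_X(\nu_{t'})\,dt' .
\end{equation}

Define the continuous function $D(u)=\dist(\mu_u,\cB)$ on $\cH$.

\begin{lemma}[Coercivity away from the barycenters]\label{lem:coercive}
For $\epsilon>0$ and $c\in\R$, the set $\{D\ge\epsilon,\ J\le c\}$ is
bounded in $\cH$.
\end{lemma}

\begin{proof}
It suffices to bound a sequence $u_n$ in this set for which $\mu_{u_n}$
converges in $\cP$. The limit is not in $\cB$, and $\rho\notin\cW$. So its
support contains a finite set $S$ with $\omega(S)>\rho$. Fix
$\lambda\in(\rho,\omega(S))$ and put $c_z=\omega(z)/\omega(S)$, so that
$\lambda c_z<\omega(z)$. Choose balls $B_z$ about the points of $S$, with
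disjoint closures, on which $K\le C\,d(z,\cdot)^{4\omega(z)-4}$. The masses
$\mu_{u_n}(B_z)$ stay away from zero. Let $\nu_z$ be the normalized
restriction of $\mu_{u_n}$ to $B_z$, and put $\nu=\sum_zc_z\nu_z$. With
constants independent of $n$,
\[
 \Ent(\nu\mid\mu_{u_n})=\sum_zc_z\log\frac{c_z}{\mu_{u_n}(B_z)}\le C .
\]
For each $x\in M$, Jensen's inequality under $\nu_z$ gives
\[
 2\lambda c_z\int G(x,y)\,d\nu_z(y)-\Ent(\nu_z)
 \le\log\int_{B_z}K(y)e^{2\lambda c_zG(x,y)}\,dV_g(y)\le C .
\]
The last bound is uniform in $x$, because the singularities at $x$ and $z$
have total order $4\lambda c_z+4-4\omega(z)<4$. Integrate against
$c_z\,d\nu_z(x)$ and sum over $z$. The kernel $G$ is bounded between
different balls, and $\Ent(\nu)=\sum_zc_z(\Ent(\nu_z)+\log c_z)$. We obtain
$F_\lambda(\nu)\ge-C$. Now \eqref{eq:duality} gives $J_\lambda(u_n)\ge-C$,
and therefore
\[
 \Bigl(\frac2\rho-\frac2\lambda\Bigr)\|u_n\|^2
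 =J(u_n)-J_\lambda(u_n)\le c+C .\qedhere
\]
\end{proof}

\section{A contraction that lowers the free energy}\label{sec:contract}

In this section $\cB\ne\varnothing$. The atoms of a barycenter can collide
or lose their mass, so we cannot contract toward each of them in a
continuous way. We patch local contractions with a partition of unity
instead, and we let the barycenter move with the flow.

\begin{proposition}[Contraction]\label{prop:contract}
There are $\epsilon_0>0$ and diffeomorphisms $\phi^\sigma_t$ of $M$, for
$\sigma\in\cB$ and $t\ge0$, with the following properties. They fix the
marks, $\phi^\sigma_0=\mathrm{id}$, and $\phi^\sigma_t(x)$ is continuous in
$(\sigma,t,x)$. For bounded $t$ their Jacobians are uniformly bounded above
and away from zero. If $\nu\in\cD$ and $\dist(\nu,\sigma)\le\epsilon_0$,
then $\sigma_t=(\phi^\sigma_t)_\#\sigma\in\cB$ and
$\nu_t=(\phi^\sigma_t)_\#\nu\in\cD$ satisfy
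\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $F(\nu_t)\le F(\nu)$ for all $t\ge0$;
\item $\int d(x,\supp\sigma_t)\,d\mu_{\rho G\nu_t}(x)\to0$ as $t\to\infty$,
uniformly in $\sigma$ and $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Local fields.}
Put $\omega_0=\min\omega$. Since $\rho_-<\rho$, we can fix
$\eta\in(0,\eta_0]$ with
\[
 c_0:=4\rho(1-\eta)^2/\rho_--4-C_0\eta/\omega_0>0 .
\]
For an admissible set $S$, take $r=r_S$ so small that the balls
$B_{\sqrt r}(z)$, $z\in S$, are disjoint, and set
\[
 X_S=-\sum_{z\in S}\frac{Y_{z,r}}{\omega(z)},\qquad
 O_S=\bigcup_{z\in S}B_r(z).
\]
Suppose that $\nu\in\cD$ and $\nu(O_S)\ge1-\eta$, and write
$m_z=\nu(B_r(z))$. The annuli in \eqref{eq:dilation} have total mass at
most $\eta$. Cauchy--Schwarz gives
$\sum_zm_z^2/\omega(z)\ge(1-\eta)^2/\rho_-$. Summing \eqref{eq:dilation},
we find $\cV_{X_S}(\nu)\ge c_0-C_S\sqrt r$. After decreasing $r_S$ we have
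\begin{align}
 \cV_{X_S}(\nu)&\ge0&&\text{whenever }\nu(O_S)\ge1-\eta,\label{eq:sign}\\
 \langle\nabla_vX_S,v\rangle&\le-\tfrac12|v|^2
 &&\text{for all tangent vectors $v$ over }O_S.\label{eq:shrink}
\end{align}

\textit{Patching.}
Put $\delta=\eta/(k+1)$. The sets
\[
 \bigl\{\sigma\in\cB:\sigma(\{d(\cdot,S)<r_S/2\})>1-\delta\bigr\},
 \qquad S\text{ admissible},
\]
are open and cover $\cB$. Choose a finite subcover, given by
$S_1,\ldots,S_n$, and a subordinate partition of unity $(\psi_i)$. Define
\[
 X_\sigma=\sum_i\psi_i(\sigma)X_{S_i},\qquad \ell=\tfrac14\min_ir_{S_i},
\]
and fix $\tau>0$ with $\tau\max_i\|X_{S_i}\|_\infty\le\ell$. For
$0\le t\le\tau$ let $\phi^\sigma_t$ be the flow of $X_\sigma$. At the times
$j\tau$ we restart from the current barycenter:
\[
 \phi^\sigma_{j\tau+t}=\phi_t^{\sigma_{j\tau}}\circ\phi^\sigma_{j\tau},
 \qquad0\le t\le\tau,\quad j=1,2,\ldots
\]
This makes sense because a diffeomorphism that fixes the marks preserves
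$\cB$. The fields $X_\sigma$ depend continuously on $\sigma$ in $C^1$, which
gives the continuity and the Jacobian bounds.

\textit{Heavy atoms.}
Call an atom $x$ of $\sigma$ heavy if $\sigma(\{x\})\ge\delta$. If
$\psi_i(\sigma)>0$, a heavy atom satisfies $d(x,S_i)<r_{S_i}/2$, so
$B_{2\ell}(x)\subset O_{S_i}$. For $t\le\tau$, trajectories that start in
$B_\ell(x)$ remain in $B_{2\ell}(x)$. There $X_\sigma$ satisfies the
inequality in \eqref{eq:shrink}, so the flow multiplies the length of any
curve in $B_\ell(x)$ by at most $e^{-t/2}$. The image of a heavy atom is
heavy, and the argument repeats at each step. We conclude that, for every
heavy atom $x$ of $\sigma$,
\begin{equation}\label{eq:balls}
 \phi^\sigma_t(B_\ell(x))\subset B_{\ell e^{-t/2}}(\phi^\sigma_tx)
 \quad\text{for all }t\ge0 ,
\end{equation}
and that this set lies in $O_{S_i}$ whenever $j\tau\le t\le(j+1)\tau$ and
$\psi_i(\sigma_{j\tau})>0$.

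Let $E$ be the set of heavy atoms of $\sigma$, so that
$\sigma(E)\ge1-k\delta$. Take $\epsilon_0=\ell\delta$. If
$\dist(\nu,\sigma)\le\epsilon_0$, testing with $(1-d(\cdot,E)/\ell)_+$ gives
\begin{equation}\label{eq:mass}
 \nu\Bigl(\bigcup_{x\in E}B_\ell(x)\Bigr)\ge1-k\delta-\delta=1-\eta .
\end{equation}
During each step, therefore, $\nu_t(O_{S_i})\ge1-\eta$ for every field
$X_{S_i}$ in use. Since $\cV_X$ is linear in $X$, assertion (i) follows
from \eqref{eq:sign} and \eqref{eq:transport}.

For (ii) take any sequence of triples $(\sigma,\nu,t)$ as in the statement
with $t\to\infty$. Along a subsequence, $\supp\sigma_t$ converges to an
admissible set $S$, and $\nu_t$ converges to some $\nu_\infty\in\cP$. By
\eqref{eq:balls} and \eqref{eq:mass}, $\nu_\infty(S)\ge1-\eta$. So the atoms
of $\nu_\infty$ outside $S$ have mass at most $\eta_0$, and some $z\in S$
satisfies
\[
 \frac{\nu_\infty(\{z\})}{\omega(z)}\ge\frac{1-\eta}{\omega(S)}
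 \ge\frac1{2\rho}.
\]
By Lemma~\ref{lem:atoms}(ii), every weak limit of $\mu_{\rho G\nu_t}$ is
carried by $S$. This proves (ii).
\end{proof}

\section{The modified map and the Lefschetz count}\label{sec:count}

Let $R$ be a completely continuous map whose fixed points in an open set
$U\subset\cH$ form a compact set. We write $\ind(R,U)$ for the
Leray--Schauder degree of $I-R$ on a small neighborhood of that set. We use
the following form of the Lefschetz theorem.

\begin{theorem}[Leray, Granas \cite{Granas,GD}]\label{thm:lefschetz}
Suppose that $R(U)$ is contained in a compact subset of $U$. Then the
quotient of the singular homology $H_*(U;\mathbb Q)$ by
$\bigcup_n\ker R_*^n$ is finite dimensional, and $\ind(R,U)$ is the
alternating sum of the traces of $R_*$ on this quotient.
\end{theorem}

When $R_*$ has finite rank, these traces are the ordinary ones.

\subsection{Construction}
Assume first that $\cB\ne\varnothing$. The solutions form a compact set on
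which $D>0$. Choose $\epsilon>0$ so small that $D>3\epsilon$ at every
solution, and that $\dist(\nu,\cB)\le3\epsilon$ implies that $\pi(\nu)$ is
defined and $\dist(\nu,\pi(\nu))\le\epsilon_0$. Let $\tilde\sigma$ be the
heat evolution of $\sigma$ at a fixed positive time, so small that
$\dist(\tilde\sigma,\sigma)\le\epsilon_0$ for all $\sigma\in\cB$. The map
$\sigma\mapsto\tilde\sigma\in L^s$ is continuous. Fix a time $t_0$ at which
the integrals in Proposition~\ref{prop:contract}(ii) are all at most
$\epsilon/2$.

Take continuous functions $\alpha,\zeta:[0,\infty)\to[0,1]$ with
\[
 \alpha=1\text{ on }[0,\epsilon],\quad
 \alpha=0\text{ on }[2\epsilon,\infty),\qquad
 \zeta=1\text{ on }[0,2\epsilon],\quad
 \zeta=0\text{ on }[3\epsilon,\infty).
\]
Put $\hT(u)=T(u)$ if $D(u)\ge3\epsilon$. If $D(u)\le3\epsilon$, evaluate
$\alpha$ and $\zeta$ at $D(u)$ and put
\begin{equation}\label{eq:modified}
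 \hT(u)=\rho\,G\Bigl[\bigl(\phi^\sigma_{\zeta t_0}\bigr)_\#
 \bigl((1-\alpha)\mu_u+\alpha\tilde\sigma\bigr)\Bigr],
 \qquad\sigma=\pi(\mu_u).
\end{equation}
The measure in square brackets is continuous in $u$ as an element of $\cP$,
and it is bounded in $L^s$ when $u$ is bounded. Since $G:L^s\to\cH$ is
compact, $\hT$ is completely continuous.

The measure $(1-\alpha)\mu_u+\alpha\tilde\sigma$ lies within $\epsilon_0$ of
$\sigma$, so Proposition~\ref{prop:contract} applies to it. It gives
\begin{align}
 D(u)\le2\epsilon\quad&\Longrightarrow\quad D(\hT(u))\le\epsilon/2,
 \label{eq:inner}\\
 D(u)\ge2\epsilon\quad&\Longrightarrow\quad
 J(\hT(u))\le J(u)-\frac2\rho\|u-T(u)\|^2 .\label{eq:outer}
\end{align}
In the first case $\zeta=1$, and we use the choice of $t_0$ and
\eqref{eq:nearest}. In the second case $\alpha=0$, so $\hT(u)=\rho G\nu$
for a measure $\nu$ with $F(\nu)\le F(\mu_u)$, and we use
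\eqref{eq:descent}.

Let $A=\{D<\epsilon\}$. By \eqref{eq:inner} and \eqref{eq:outer}, every
fixed point of $\hT$ is a solution or belongs to $A$. Near the solutions
$\hT=T$. If $\cB=\varnothing$, we take $\hT=T$, $\epsilon=1$ and
$A=\varnothing$. Then $D=+\infty$, and all these statements remain true.

\subsection{The two indices}

\begin{lemma}[Index near the barycenters]\label{lem:inner}
The set $\hT(A)$ is contained in a compact subset of $A$, and
$\ind(\hT,A)=\chi(\cB)$.
\end{lemma}

\begin{proof}
We may assume $\cB\ne\varnothing$. On $A$ we have $\hT=\Phi\circ\Psi$, where
\[
 \Psi:A\to\cB,\quad\Psi(u)=\pi(\mu_u),\qquad
 \Phi:\cB\to A,\quad
 \Phi(\sigma)=\rho\,G\bigl[(\phi^\sigma_{t_0})_\#\tilde\sigma\bigr].
\]
The set $\Phi(\cB)$ is compact, and it lies in $A$ by the choice of $t_0$.
By Theorem~\ref{thm:lefschetz} and the commutativity of the trace,
$\ind(\hT,A)$ is the Lefschetz number of $\Psi\circ\Phi$ on the finite
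polyhedron $\cB$.

The integral of $d(\cdot,\supp\sigma_{t_0})$ is at most $\epsilon/2$ for
every measure on the segment from $\mu_{\Phi(\sigma)}$ to $\sigma_{t_0}$.
By \eqref{eq:nearest} the segment lies in the domain of $\pi$. Its image
under $\pi$ is a homotopy from $\Psi\circ\Phi$ to
$\sigma\mapsto\sigma_{t_0}$. Letting the time decrease from $t_0$ to zero
joins this map to the identity of $\cB$, whose Lefschetz number is
$\chi(\cB)$.
\end{proof}

Choose $c$ such that $J<c-1$ at every solution, and put
\[
 \Omega=\{J<c\}\cup A .
\]
This open set contains all fixed points of $\hT$.

\begin{lemma}[Total index]\label{lem:total}
One has $\ind(\hT,\Omega)=1$.
\end{lemma}

\begin{proof}
For $c'\ge c$, the set $\{D\ge2\epsilon,\ c-1\le J\le c'\}$ is closed and
contains no solution. It is bounded by Lemma~\ref{lem:coercive}. Since $T$
is completely continuous, $\|u-T(u)\|$ has a positive lower bound on it. By
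\eqref{eq:outer} there is $\beta(c')\in(0,1]$ such that
\begin{equation}\label{eq:gain}
 J(\hT(u))\le J(u)-\beta(c')\quad\text{if }D(u)\ge2\epsilon
 \text{ and }c-1\le J(u)\le c'.
\end{equation}
With \eqref{eq:inner} and \eqref{eq:outer}, this shows that $\hT(\Omega)$
lies in $\{J\le c-\beta(c)\}\cup\{D\le\epsilon/2\}$, which is a closed
subset of $\cH$ contained in $\Omega$. The set $\Omega\setminus A$ is
bounded by Lemma~\ref{lem:coercive}, and $\hT(A)$ is relatively compact by
Lemma~\ref{lem:inner}. Hence $\hT(\Omega)$ lies in a compact subset of
$\Omega$, and Theorem~\ref{thm:lefschetz} applies.

Take a point of $\{J\le c'\}$ outside $\Omega$. By \eqref{eq:inner} and
\eqref{eq:gain}, the map $\hT$ either sends it into $A$ or lowers $J$ by at
least $\beta(c')$. So a single iterate of $\hT$ maps all of $\{J\le c'\}$
into $\Omega$. In particular $\Omega\ne\varnothing$.

A reduced cycle in $\Omega$ bounds a finite chain in $\cH$, and $J$ is
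bounded on the support of that chain. Some iterate of $\hT$ carries the
chain into $\Omega$, and therefore annihilates the class of the cycle. The
quotient in Theorem~\ref{thm:lefschetz} is thus a single copy of
$\mathbb Q$ in degree zero, on which $\hT_*$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:compact} gives the compactness of the solutions of
\eqref{eq:main} and identifies $d_{\rm fp}(\kappa)$ with the degree of
$I-T$. The fixed points of $\hT$ lie in the disjoint open sets $A$ and
$\Omega\cap\{D>3\epsilon\}$. The second set contains all fixed points of
$T$, and $\hT=T$ on it. Additivity and Lemmas~\ref{lem:inner}
and~\ref{lem:total} give
\[
 1=\ind(\hT,\Omega)=d_{\rm fp}(\kappa)+\chi(\cB).
\]
Lemma~\ref{lem:bary} turns this identity into \eqref{eq:series}. If the
degree of $I-T^0$ is not zero, then $T^0$ has a fixed point, which solves
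\eqref{eq:main}.
\end{proof}

\end{document}
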